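\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\di}{\operatorname{\underline{dens}}}
\newcommand{\ds}{\operatorname{\overline{dens}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nt}[2]{\mathcal N_T(#1,#2)}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Prescribed visiting times]{Frequently hypercyclic operators with prescribed visiting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any lower bound satisfied by one frequently hypercyclic orbit of one operator can be imposed on all the frequently hypercyclic orbits of another. Precisely, if $y$ is a frequently hypercyclic vector for a Banach space operator $S$, there is a chaotic and frequently hypercyclic operator $T$ on $\ell_2$ such that $\inf_n\|T^nx\|/\|S^ny\|>0$ for every frequently hypercyclic vector $x$ of $T$. We deduce a characterization of the sets of integers to which the returns near $0$ of all the frequently hypercyclic vectors of an operator can be confined. In particular, there is a frequently hypercyclic operator on $\ell_2$ for which no return set of a frequently hypercyclic vector to a bounded set contains a set of positive density. This answers a question of Shkarin.
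\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a real or complex separable Banach space $X$. For $x\in X$ and $U\subseteq X$, put
\[
\nt{x}{U}=\{n\in\N\,;\,T^nx\in U\},\qquad\text{where }\N=\{0,1,2,\dots\}.
\]
This note is about how far these sets can be improved by changing the vector $x$ while the operator stays fixed. The lower and upper densities of $A\subseteq\N$ are
\[
\di A=\liminf_{N\to\infty}\frac{\#(A\cap[0,N))}{N},\qquad
\ds A=\limsup_{N\to\infty}\frac{\#(A\cap[0,N))}{N},
\]
and $A$ \emph{has a density} when they agree. The vector $x$ is \emph{hypercyclic} if its orbit is dense. It is \emph{frequently hypercyclic} if $\di\nt{x}{U}>0$ for all non-empty open sets $U$, a notion due to Bayart and Grivaux \cite{BG}. The same adjectives are used for operators which have such vectors, and a hypercyclic operator with a dense set of periodic points is \emph{chaotic}. The books \cite{BM} and \cite{GEP} give the background.

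\medskip
The two classical sources of frequently hypercyclic vectors are the Frequent Hypercyclicity Criterion and ergodic measures with full support. Both provide vectors which are more regular than the definition requires. This led Shkarin \cite[Concluding remark 3]{Sh} to the following question.

\begin{question}\label{Q:Shkarin}
Does every frequently hypercyclic operator $T$ have a vector $x$ such that, for each non-empty open set $U$, the set $\nt{x}{U}$ contains a set having a positive density?
\end{question}

Puig \cite{P} showed that return sets to suitable open sets have different lower density and upper Banach density. Grivaux \cite{G} then proved that an operator satisfying a strong form of the Criterion has a frequently hypercyclic vector with an \emph{irregularly visiting orbit}: its return set to a certain half-space has no density. The operators of \cite{G} also have vectors of the regular kind, so Question \ref{Q:Shkarin} is recalled there as open. Behind it lies a wider problem. Which irregularities can an operator force on \emph{all} its frequently hypercyclic vectors?

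Some obstructions of this type are known. Starting from a construction of Bayart and Ruzsa \cite{BR}, Ernst and Mouze \cite{EM} found a frequently hypercyclic weighted shift on $c_0$ which loses this property for a scale of finer weighted densities. Grivaux, Matheron and Menet \cite{GMM} found frequently hypercyclic operators on Hilbert space with no ergodic measure of full support. Bayart, Grivaux, Matheron and Menet \cite{BGMM} found frequently hypercyclic operators whose visits cannot be placed inside arbitrary sets of positive lower density. These examples are the closest earlier work, and an answer to Question \ref{Q:Shkarin} can possibly be extracted from some of them. In each of them, however, the pattern of forbidden times is a special one, dictated by the construction.

\medskip
We show that the pattern can be chosen freely, subject only to the obvious necessary conditions.

\begin{theorem}\label{T:main}
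Let $X$ be a separable Banach space containing a complemented copy of $c_0$ or of some $\ell_p$, $1\le p<\infty$, for instance $X=\ell_2$. Let $(\omega_n)_{n\ge0}$ be a sequence of positive numbers such that
\begin{enumerate}[\rm(a)]
\item $\sup_n\omega_{n+1}/\omega_n<\infty$;
\item $\di\{n\,;\,\omega_n\le\varepsilon\}>0$ for every $\varepsilon>0$.
\end{enumerate}
Then there is a chaotic and frequently hypercyclic operator $T$ on $X$ such that every frequently hypercyclic vector $x$ of $T$ satisfies
\begin{equation}\label{E:minorant}
\inf_{n\ge0}\frac{\|T^nx\|}{\omega_n}>0.
\end{equation}
More precisely, given any $\Psi:\N\to\N$ with $\Psi(N)\ge N$, one can choose $T$ so that every hypercyclic vector $x$ satisfies either \eqref{E:minorant} or
\begin{equation}\label{E:gaps}
\limsup_{N\to\infty}\ \min_{N\le n\le\Psi(N)}\|T^nx\|=\infty.
\end{equation}
\end{theorem}

If $y$ is a frequently hypercyclic vector for an operator $S$ on any Banach space, then $\omega_n=\|S^ny\|$ satisfies (a) and (b). Hence, up to multiplicative constants, a sequence is a lower bound for all the frequently hypercyclic orbits of some frequently hypercyclic operator on $\ell_2$ \emph{if and only if} it is a lower bound for one frequently hypercyclic orbit of one operator.

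In terms of return sets this reads as follows. Call $A\subseteq\N$ \emph{frequently thick} if $\di\{n\,;\,[n,n+L]\subseteq A\}>0$ for every $L\ge0$.

\begin{corollary}\label{C:sets}
For a set $A\subseteq\N$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $A$ is frequently thick.
\item There are a Banach space operator $S$, a frequently hypercyclic vector $y$ of $S$ and a neighborhood $V$ of $0$ such that $\mathcal N_S(y,V)\subseteq A$.
\item There is a chaotic and frequently hypercyclic operator $T$ on $\ell_2$ such that, for every frequently hypercyclic vector $x$ of $T$, we have $\nt{x}{U}\subseteq A$ for some neighborhood $U$ of $0$, and $\sup\{\dist(n,A)\,;\,n\in\nt{x}{B}\}<\infty$ for every bounded set $B$ met by the orbit of $x$.
\end{enumerate}
\end{corollary}

A first choice of $A$ gives a negative answer to Question \ref{Q:Shkarin}. It also answers the first part of \cite[Question 3.1]{G}, and \cite[Question 3.3]{G}, with the same operator working for all frequently hypercyclic vectors.

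\begin{corollary}\label{C:Shkarin}
For every $\kappa>1$ there is a chaotic and frequently hypercyclic operator $T$ on $\ell_2$ with the following properties. If $x$ is a frequently hypercyclic vector and $U$ is a non-empty bounded open set, then
\[
\ds\nt{x}{U}\ge\kappa\,\di\nt{x}{U},
\]
and $\nt{x}{U}$ contains no set having a positive density. Moreover, $\|T^nx\|^{1/n}$ has no limit.
\end{corollary}

Other choices of $A$ rule out other conceivable strengthenings of frequent hypercyclicity. If $a=(a_n)$ is a sequence of positive numbers, the \emph{lower $a$-density} of $A$ is $\liminf_N S_N^{-1}\sum_{n\in A,\,n\le N}a_n$, where $S_N=a_0+\dots+a_N$.

\begin{corollary}\label{C:more}\leavevmode
\begin{enumerate}[\rm(1)]
\item Let $W\subseteq\N$ be an infinite set of density zero, such as the primes or the squares. There is a frequently hypercyclic operator $T$ on $\ell_2$ such that $\|T^nx\|\to\infty$ along $W$ for every frequently hypercyclic vector $x$.
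\item Let $a$ be non-decreasing. Every frequently hypercyclic operator on $\ell_2$ has a vector whose return sets to non-empty open sets all have positive lower $a$-density if and only if $\sup_N Na_N/S_N<\infty$.
\end{enumerate}
\end{corollary}

The operator of Theorem \ref{T:main} is made of finite weighted cycles, each with one change of sign, which feed into earlier cycles. This architecture is borrowed from the operators of C-type of Menet \cite{Me} and of \cite{GMM}. The idea of writing a chosen dense orbit into the definition of an operator goes back to Read \cite{R}. The main point here is a mechanism of rigidity. The $s$-th cycle reproduces the prescribed sequence during the $s$-th interval of time. After that its content becomes very large for a very long time, unless the next cycle erases it, and erasure requires the two contents to be exactly in phase. A frequently hypercyclic vector must therefore keep one and the same phase forever, and so it sees the whole prescribed sequence.

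Theorem \ref{T:main} is proved in Section \ref{S:proof} and the corollaries in Section \ref{S:cor}. Section \ref{S:rem} contains some remarks and questions. All intervals are intervals of integers.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Enlarging $\Psi$, we may assume that it is strictly increasing and that $\Psi(N)\ge N^2$. A vector satisfying \eqref{E:gaps} then visits the unit ball with lower density zero. So it is enough to build a chaotic and frequently hypercyclic operator with the last property of the theorem.

Write $X=Y\oplus Z$, where $Z$ is $c_0$ or $\ell_p$. Since $Z$ is isomorphic to its hyperplanes, we may take $Y\ne\{0\}$. Renorming does not affect the conclusions, so we assume that $Z$ has its usual norm and that $\|y+z\|=\max(\|y\|,\|z\|)$ for $y\in Y$ and $z\in Z$. Let $Q$ be the projection onto $Y$.

We will use a sequence $(v_n)_{n\ge0}$ of positive numbers and a constant $M\ge2$ such that
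\begin{enumerate}
\item[($\alpha$)] $v_{n+1}\le Mv_n$ for every $n$;
\item[($\beta$)] for every $j\ge0$, the set $E_j=\{n\,;\,v_n\le2^{-j}\}$ has positive lower density;
\item[($\gamma$)] $\inf_nv_{n+m}/\omega_n>0$ for every $m\ge0$.
\end{enumerate}
When $\inf_n\omega_{n+1}/\omega_n>0$ one can take $v=\omega$. The general case is Fact \ref{F:smooth}, proved at the end of this section.

\medskip
We first cut time into intervals. Pick $\tau_1\in E_0$ with $\tau_1\ge30$, and define $\tau_{s+1}\in E_0$ by
\[
\#\bigl(E_0\cap[\tau_s,\tau_{s+1})\bigr)=100s^2\qquad(s\ge1).
\]
Then $\tau_{s+1}-\tau_s>30(s+1)$. Since $\di E_0>0$, there is a constant $C$ such that
\begin{equation}\label{E:tau}
s^3\le\tau_s\le Cs^3\qquad(s\ge1).
\end{equation}
Put
\[
\Omega_s=[\tau_s,\tau_{s+1}-30(s+1)]\qquad\text{and}\qquad b_{j,s}=\#(E_j\cap\Omega_s)\le100s^2.
\]
Only $O(S^2)$ integers smaller than $\tau_S$ lie outside the intervals $\Omega_s$. Hence $\liminf_SS^{-3}\sum_{s<S}b_{j,s}>0$ for every $j$, by ($\beta$) and \eqref{E:tau}.

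Choose integers $j(s)\ge1$ independently at random, with $j(s)=j$ having probability $2^{-j}$. As $\sum_sb_{j,s}^2/s^6<\infty$, Kolmogorov's strong law of large numbers shows that, almost surely, $S^{-3}\sum_{s<S}b_{j,s}(\one_{j(s)=j}-2^{-j})\to0$ for every $j$. We may therefore fix a sequence $(j(s))_{s\ge1}$ such that
\begin{equation}\label{E:share}
\liminf_{S\to\infty}\frac1{S^3}\sum_{s<S,\ j(s)=j}b_{j,s}>0\qquad\text{for every }j\ge1.
\end{equation}

\medskip
Next come the weights. For $s\ge1$, set
\[
w_{s,i}=
\begin{cases}
2^{\max(-10s,\ 20s-\tau_s+i)}&\text{if }0\le i<\tau_s,\\
v_i&\text{if }\tau_s\le i\le\tau_{s+1},\\
2^{\,i-\tau_{s+1}}\,v_{\tau_{s+1}}&\text{if }i>\tau_{s+1}.
\end{cases}
\]
Then $w_{s,i+1}\le Mw_{s,i}$ for all $i$, by ($\alpha$) and because $v_{\tau_s}\le1$. Also $w_{s,i}=2^{-10s}$ for $0\le i\le\tau_s-30s$. Choose a strictly increasing sequence of integers $N_s>\tau_{s+1}$ such that $\sum_{i\ge N_s}1/w_{s,i}\le2^{-10s}$. Put $P_0=0$, $\Delta_0=1$ and $P_s=\Psi(N_s)$, and choose integers $\Delta_s$ such that
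\[
\Delta_s>N_s+P_s\qquad\text{and}\qquad 2\Delta_{s-1}\text{ divides }\Delta_s\qquad(s\ge1).
\]

Index the canonical basis of $Z$ by the pairs $(s,i)$ with $s\ge1$ and $0\le i<\Delta_s$. Let $e_{s,i}$ be the corresponding basis vector multiplied by $w_{s,i}$. Every $x\in X$ has an unconditionally convergent expansion
\[
x=Qx+\sum_{s,i}x_{s,i}\,e_{s,i},\qquad\text{and}\qquad w_{s,i}\,|x_{s,i}|\le\|x\|.
\]
On the set of positions
\[
H_s=[\tau_s-10s,\tau_s)\cup[N_s,\Delta_s)
\]
the weights are large. Indeed $\sum_{i\in H_s}1/w_{s,i}\le3\cdot2^{-10s}$, so that
\begin{equation}\label{E:heavy}
\sum_{i\in H_s}|x_{s,i}|\le3\cdot2^{-10s}\,\|x\|\qquad(x\in X).
\end{equation}
Let $X_0=Y$ and $X_s=X_{s-1}\oplus\operatorname{span}[e_{s,i}\,;\,0\le i<\Delta_s]$. On $\bigcup_sX_s$ we also use the unweighted norm
\[
|x|_1=\|Qx\|+\sum_{s,i}|x_{s,i}|.
\]
Fix a sequence $(z_j)_{j\ge1}$ in $\bigcup_sX_s$ which is dense in $X$.

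\medskip
We now define $T$ on the spaces $X_s$ by induction, in such a way that each $X_s$ is invariant and $T^{2\Delta_s}=I$ on $X_s$. On $X_0$ we take $T=I$. Suppose that $T$ is defined on $X_{s-1}$. Say that a vector $z$ is \emph{admissible at stage $s$} if
\begin{enumerate}
\item[--] $z\in X_q$ for some $q<s$ with $P_q\le10s$, and
\item[--] $\|T^nz\|\le s$ and $|T^nz|_1\le s$ for every $n\ge0$.
\end{enumerate}
This property passes to later stages and to all points of the orbit of $z$.

If $z=z_{j(s)}$ is not admissible at stage $s$, put $y_s=0$. If it is admissible and has period $p$, the pigeonhole principle gives a point $y_s$ of its orbit such that
\begin{equation}\label{E:phase}
\#\{n\in E_{j(s)}\cap\Omega_s\,;\,T^ny_s=z_{j(s)}\}\ge b_{j(s),s}/p.
\end{equation}
With the conventions $y_0=0$ and $e_{0,i}=0$, put
\[
g_s=T^{\tau_s}(y_s-y_{s-1})-e_{s-1,\tau_s}\in X_{s-1},
\]
and define
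\[
Te_{s,i}=
\begin{cases}
e_{s,\tau_s}+g_s&\text{if }i=\tau_s-1,\\
-e_{s,0}&\text{if }i=\Delta_s-1,\\
e_{s,i+1}&\text{otherwise.}
\end{cases}
\]
For each $i$ we have $T^{\Delta_s}e_{s,i}=-e_{s,i}+h$ for some $h\in X_{s-1}$. Since $2\Delta_{s-1}$ divides $\Delta_s$, we have $T^{\Delta_s}h=h$, and so $T^{2\Delta_s}e_{s,i}=e_{s,i}$. This completes the induction. Note that every $z_j$ is periodic, hence admissible at all sufficiently large stages.

\begin{lemma}\label{L:bounded}
The map $T$ extends to a bounded operator on $X$ with a dense set of periodic points. Moreover,
\begin{equation}\label{E:mass}
|T^ne_{s,i}|_1\le3s^2\qquad\text{for all }n\ge0,\ s\ge1,\ 0\le i<\Delta_s.
\end{equation}
\end{lemma}

\begin{proof}
Write $Tx=Dx+\sum_sx_{s,\tau_s-1}\,g_s$. The map $D$ is the identity on $Y$ and a weighted permutation of the basis of $Z$. It is bounded because $w_{s,i+1}\le Mw_{s,i}$ and $w_{s,0}\le1\le w_{s,\Delta_s-1}$. We have $|x_{s,\tau_s-1}|\le2^{1-20s}\|x\|$. Also $\|g_s\|\le2s+1$, since $y_s$ and $y_{s-1}$ are admissible at stage $s$ and $\|e_{s-1,\tau_s}\|\le v_{\tau_s}\le1$. So $T$ is bounded, and the dense subspace $\bigcup_sX_s$ consists of periodic points.

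Along the orbit of $e_{s,i}$, the vector $\pm g_s$ is produced once every $\Delta_s$ steps, with alternating signs. As $T^{\Delta_s}g_s=g_s$, these contributions cancel in pairs. Thus
\[
T^ne_{s,i}=\pm e_{s,i'}+\theta\,T^{n'}g_s,
\]
where $i'\equiv i+n\pmod{\Delta_s}$, $\theta\in\{0,1,-1\}$ and $n'\ge0$. If $C_s=\sup_{n,i}|T^ne_{s,i}|_1$ and $C_0=0$, it follows that $C_s\le1+2s+C_{s-1}$. Hence $C_s\le s^2+2s\le3s^2$.
\end{proof}

\begin{lemma}\label{L:fhc}
The vector $u=\sum_{s\ge1}e_{s,0}$ is frequently hypercyclic for $T$.
\end{lemma}

\begin{proof}
The series converges since $\|e_{s,0}\|=2^{-10s}$. Let $u_s=e_{1,0}+\dots+e_{s,0}$. We claim that
\begin{equation}\label{E:us}
T^nu_s=T^ny_s+e_{s,n}\qquad\text{for }\tau_s\le n\le\tau_{s+1}.
\end{equation}
It suffices to check this at $n=\tau_s$. We have $T^{\tau_s}e_{s,0}=e_{s,\tau_s}+g_s$. By induction, and trivially if $s=1$, we also have $T^{\tau_s}u_{s-1}=T^{\tau_s}y_{s-1}+e_{s-1,\tau_s}$. Adding these two identities gives the claim.

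Let $n\in\Omega_s$. For $r>s$ we have $n\le\tau_r-30r$, so that $T^ne_{r,0}=e_{r,n}$ has norm $2^{-10r}$. Together with \eqref{E:us} this gives
\begin{equation}\label{E:trace}
\|T^nu-T^ny_s\|\le v_n+2^{-s}\qquad(n\in\Omega_s).
\end{equation}

Let $U$ be a non-empty open set. Choose $j$ such that $U$ contains the closed ball with center $z_j$ and radius $2^{1-j}$, and let $p$ be the period of $z_j$. Suppose that $j(s)=j$, that $s\ge j$, and that $z_j$ is admissible at stage $s$. By \eqref{E:phase} and \eqref{E:trace}, the orbit of $u$ visits $U$ at least $b_{j,s}/p$ times during $\Omega_s$. By \eqref{E:share}, there is $c>0$ such that it visits $U$ at least $cS^3$ times before $\tau_S$, for all large $S$. Since $\tau_{S+1}\le C(S+1)^3$, we conclude that $\di\nt{u}{U}>0$.
\end{proof}

Thus $T$ is chaotic and frequently hypercyclic. We turn to the orbit of an arbitrary vector. The next lemma says that until time $P_s$, the only noticeable influence on the $s$-th cycle comes from the following one, and that this influence respects the initial positions.

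\begin{lemma}\label{L:transport}
Let $x\in X$, $s\ge1$ and $0\le t\le P_s$. Put $\chi_n=1$ if $n<\tau_{s+1}\le n+t$, and $\chi_n=0$ otherwise. Then
\[
\sum_{0\le n<N_s}\bigl|(T^tx)_{s,n+t}-x_{s,n}+\chi_n\,x_{s+1,n}\bigr|\le2^{-8s}\|x\|.
\]
\end{lemma}

\begin{proof}
Note that $n+t<\Delta_s$ whenever $n<N_s$. We expand $x$, and compute what the image under $T^t$ of each term contributes to the coordinates $(s,n+t)$, $0\le n<N_s$. The invariant subspace $X_{s-1}$ contributes nothing. The vector $e_{s,i}$ contributes $1$ to the coordinate $(s,i+t)$ if $i<N_s$, and nothing otherwise.

Now let $r>s$ and $i\notin H_r$. Then $i<N_r$, so $i+t<\Delta_r$. There are two cases.

\smallskip
-- If $i\ge\tau_r$ or $i+t<\tau_r$, then $T^te_{r,i}=e_{r,i+t}$, which contributes nothing.

\smallskip
-- If $i<\tau_r\le i+t$, then $T^te_{r,i}=e_{r,i+t}+T^{i+t-\tau_r}g_r$. Here $\tau_{r-1}<\tau_r$ and $i+t<\tau_r+P_s<\Delta_{r-1}$, so $T^{i+t-\tau_r}e_{r-1,\tau_r}=e_{r-1,i+t}$. Hence
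\[
T^te_{r,i}=e_{r,i+t}-e_{r-1,i+t}+T^{i+t}(y_r-y_{r-1}).
\]
Since $i\notin H_r$, we have $i<\tau_r-10r$, and therefore $10r<t\le P_s$. The vectors $y_r$ and $y_{r-1}$ are admissible at stage $r$, so they lie in some $X_q$ with $P_q\le10r<P_s$. This forces $q<s$. Thus $e_{r,i}$ contributes only when $r=s+1$, and it then contributes $-1$ to the coordinate $(s,i+t)$.

\smallskip
It follows that the sum to be estimated involves only the coordinates $x_{r,i}$ with $r>s$ and $i\in H_r$. By \eqref{E:heavy} and \eqref{E:mass}, it is at most
\[
\sum_{r>s}\sum_{i\in H_r}|x_{r,i}|\,|T^te_{r,i}|_1+\sum_{i\in H_{s+1}}|x_{s+1,i}|
\le12\sum_{r>s}r^2\,2^{-10r}\|x\|\le2^{-8s}\|x\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:rigid}
If a hypercyclic vector $x$ of $T$ does not satisfy \eqref{E:gaps}, then it satisfies \eqref{E:minorant}.
\end{lemma}

\begin{proof}
By assumption there are $R\ge\|x\|$ and times $t_s\in[N_s,P_s]$ such that $\|T^{t_s}x\|\le R$ for every $s\ge1$. Apply Lemma \ref{L:transport} with $t=t_s$. Since $t_s>\tau_{s+1}$, we have $\chi_n=1$ exactly when $n<\tau_{s+1}$. For $0\le n<N_s$ the position $n+t_s$ belongs to $H_s$. So \eqref{E:heavy}, applied to $T^{t_s}x$, yields
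\begin{equation}\label{E:coherent}
\sum_{0\le n<N_s}\bigl|x_{s,n}-\one_{n<\tau_{s+1}}\,x_{s+1,n}\bigr|\le(2^{-8s}+3\cdot2^{-10s})R\le2R\,2^{-8s}.
\end{equation}
In particular, the limit
\[
f(n)=\lim_{s\to\infty}x_{s,n}
\]
exists for every $n\ge0$. Add to \eqref{E:coherent} the corresponding inequalities at the stages $r>s$, each restricted to $n<\tau_{s+1}$. This gives
\begin{equation}\label{E:f}
\sum_{0\le n<N_s}\bigl|x_{s,n}-\one_{n<\tau_{s+1}}\,f(n)\bigr|\le3R\,2^{-8s}.
\end{equation}

Suppose that $f$ vanishes identically. Then $\sum_i|x_{s,i}|\le4R\,2^{-8s}$ for every $s$, by \eqref{E:f} and \eqref{E:heavy}. Using \eqref{E:mass}, we get
\[
\sup_{t\ge0}\|QT^tx\|\le\|Qx\|+\sum_{s\ge1}3s^2\cdot4R\,2^{-8s}<\infty.
\]
This is impossible, because the orbit of $x$ is dense and $Y\ne\{0\}$.

So $f(m)\ne0$ for some $m$. For $t$ large, let $s=s(t)$ be defined by $\tau_s\le m+t<\tau_{s+1}$. Then $t\le P_s$ and $m<N_s$, and $\chi_m=0$ in Lemma \ref{L:transport}. Hence
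\[
\bigl|(T^tx)_{s,m+t}-x_{s,m}\bigr|\le2^{-8s}\|x\|.
\]
Since $s(t)\to\infty$, the coordinate $(T^tx)_{s(t),m+t}$ tends to $f(m)$. Its weight is $v_{m+t}$. Consequently
\[
\|T^tx\|\ge\tfrac12\,|f(m)|\,v_{m+t}\qquad\text{for all large }t.
\]
As no iterate of $x$ is zero, \eqref{E:minorant} follows from ($\gamma$).
\end{proof}

It only remains to produce the sequence $(v_n)$.

\begin{fact}\label{F:smooth}
If $\omega$ satisfies (a) and (b), there is a sequence $v$ satisfying ($\alpha$), ($\beta$) and ($\gamma$).
\end{fact}

\begin{proof}
We may assume that $\omega_0\le1$. Fix $M\ge2$ such that $\omega_{n+1}\le M\omega_n$ for all $n$. For $K\ge1$, the set
\[
D_K=\{n\ge K\,;\,\omega_{n-k}\le2^{-K}\text{ for }0\le k\le K\}
\]
contains a translate of $\{n\,;\,\omega_n\le(2M)^{-K}\}$. So the numbers $\delta_K=\di D_K$ are positive, and they do not increase with $K$. Choose an increasing sequence of integers $L_k$ with $k/L_k\le2^{-k}\delta_k$. Put $c_0=1$ and $c_k=2^{-k}M^{-L_k}$ for $k\ge1$, and define
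\[
v_n=\max_{0\le k\le n}c_k\,\omega_{n-k}.
\]
Property ($\alpha$) holds because $(c_k)$ is decreasing, and ($\gamma$) holds because $v_{n+m}\ge c_m\omega_n$.

To prove ($\beta$), consider the sets
\[
F_k=\{n\ge k\,;\,\omega_n\le1\text{ and }\omega_{n-k}>M^{L_k}\}\qquad(k\ge1).
\]
If $n\in F_k$, then $n-k>L_k$, and $\omega>1$ throughout $[n-k-L_k,n-k]$. This interval therefore contains no point of $F_k$. So two points of $F_k$ at distance at most $L_k$ are at distance less than $k$. Each interval $[lL_k,(l+1)L_k)$ thus contains at most $k$ points of $F_k$, and none if $l=0$. Hence
\[
\#(F_k\cap[0,N))\le kN/L_k\le2^{-k}\delta_k\,N\qquad\text{for every }N.
\]
It follows that $D_K\setminus\bigcup_{k>K}F_k$ has lower density at least $\delta_K/2$. If $n$ belongs to this set, then $c_k\omega_{n-k}\le2^{-K}$ for $k\le K$, and $c_k\omega_{n-k}\le2^{-k}$ for $K<k\le n$. So $v_n\le2^{-K}$, which proves ($\beta$).
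\end{proof}

Theorem \ref{T:main} now follows from Lemmas \ref{L:bounded}, \ref{L:fhc} and \ref{L:rigid}.

\section{Proofs of the corollaries}\label{S:cor}

\begin{proof}[Proof of Corollary \ref{C:sets}]
Clearly (iii) implies (ii). If (ii) holds, then $[n,n+L]\subseteq A$ whenever $S^ny$ lies in $\bigcap_{k=0}^LS^{-k}(V)$, which is a neighborhood of $0$. This gives (i).

Assume (i), and put
\begin{equation}\label{E:omegaA}
\omega_n=2^{\,\dist(n,A)-\dist(n,\Z\setminus A)}.
\end{equation}
Then $1/4\le\omega_{n+1}/\omega_n\le4$, and $\omega_n\le2^{-L}$ whenever $[n-L,n+L]\subseteq A$. So Theorem \ref{T:main} applies. For every frequently hypercyclic vector $x$ of the resulting operator, there is $c>0$ such that
\begin{equation}\label{E:escape}
\|T^nx\|\ge c\,2^{\dist(n,A)}\qquad\text{for all }n\notin A.
\end{equation}
Both assertions of (iii) follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Shkarin}]
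Take an integer $q>2\kappa$. The set $A=\bigcup_{k\ge1}[q^k,2q^k]$ is frequently thick. Let $T$ be the operator associated with \eqref{E:omegaA}, and let $x$ and $U$ be as in the statement. By \eqref{E:escape}, there is $m$ such that $\nt{x}{U}$ avoids all the intervals $(2q^k+m,q^{k+1}-m)$. Comparing counting functions at the two ends of these intervals, we see that every subset $D$ of $\nt{x}{U}$ satisfies
\[
\di D\le\frac2q\,\ds D.
\]
This proves the first two assertions. Applying \eqref{E:escape} at the midpoints of the gaps of $A$, we obtain
\[
\limsup_n\|T^nx\|^{1/n}\ge2^{(q-2)/(q+2)}>1.
\]
On the other hand $\liminf_n\|T^nx\|^{1/n}\le1$, since $x$ is hypercyclic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:more}]
(1) Choose a non-decreasing sequence of integers $r(n)\le n/2$, tending to infinity, such that $r(N)\,\#(W\cap[0,N])=o(N)$. The union of the intervals $[n-r(n),n+r(n)]$, $n\in W$, has density zero. Its complement $A$ is therefore frequently thick, and $\dist(n,A)\to\infty$ along $W$. Now apply Corollary \ref{C:sets}.

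\smallskip
(2) Suppose first that $na_n\le CS_n$ for all $n$, so that $S_{n-1}\ge(1-C/n)S_n$. Given $\delta\in(0,1)$, there is then $c>0$ such that, for $N$ large and $\delta N\le n\le N$, we have $S_n\ge cS_N$, and hence $a_n\ge cS_N/(N+1)$. A set of lower density greater than $2\delta$ has at least $\delta N-1$ elements in $[\delta N,N]$ for $N$ large. Its lower $a$-density is thus at least $c\delta$. So any frequently hypercyclic vector has the required property.

Conversely, suppose that $n_ka_{n_k}/S_{n_k}\to\infty$, where we may assume that $n_{k+1}\ge4n_k$. The set $A=\N\setminus\bigcup_k(n_k,2n_k]$ has lower density at least $1/3$, and it has $O(\log N)$ gaps in $[0,N]$. So it is frequently thick. Its lower $a$-density is zero, because
\[
S_{n_k}/S_{2n_k}\le S_{n_k}/(n_ka_{n_k})\longrightarrow0.
\]
Apply Theorem \ref{T:main} with the sequence \eqref{E:omegaA} and $\Psi(N)=N^2$, and let $x$ be a hypercyclic vector. If \eqref{E:minorant} holds, the return set of $x$ to some ball is contained in $A$. If \eqref{E:gaps} holds, the return set of $x$ to the unit ball avoids infinitely many intervals $[N,N^2]$, and $S_N/S_{N^2}\to0$ since $a$ is non-decreasing. In both cases some return set has lower $a$-density zero.
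\end{proof}

\section{Further remarks and open questions}\label{S:rem}

The alternative \eqref{E:gaps} cannot be removed from Theorem \ref{T:main}. Indeed, let $T$ be frequently hypercyclic. For all non-empty open sets $U$ and $V$, the set $\{n\,;\,T^n(U)\cap V\ne\emptyset\}$ has bounded gaps \cite[Chapter 9]{GEP}. If $A$ has unbounded gaps, Baire's theorem then shows that a comeager set of vectors return to the unit ball at times arbitrarily far from $A$. So the confinement of Corollary \ref{C:sets} always fails for the generic hypercyclic vector.

\medskip
For the operator built in the proof of Corollary \ref{C:sets}, the set $A$ is essentially filled. There we may take $v=\omega$, so that $E_0=A$. The strong law of large numbers lets us also require that $\sum_{s\le S,\ j(s)>J}s^2\sim2^{-J}S^3/3$ for every $J$. By \eqref{E:trace}, the orbit of $u$ is bounded on the union of the sets $A\cap\Omega_s$ with $j(s)\le J$, and the rest of $A$ has upper density at most $2^{-J}$. Thus $u$ stays bounded on almost all of $A$, while every frequently hypercyclic orbit escapes to infinity away from $A$.

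\medskip
Theorem \ref{T:main} also shows that frequent hypercyclicity cannot be inherited from a single model operator. Let $y$ be a frequently hypercyclic vector for $S$, and let $T$ be the operator associated with $\omega_n=\|S^ny\|^{1/2}$. There is no bounded operator $J$ with dense range such that $JS=TJ$. Otherwise $Jy$ would be frequently hypercyclic for $T$, whereas $\|T^nJy\|/\omega_n\le\|J\|\,\|S^ny\|^{1/2}$ has infimum zero.

\medskip
Our construction needs a complemented copy of $c_0$ or $\ell_p$ to carry the cycles.

\begin{question}
Does every Banach space which supports a frequently hypercyclic operator support one for which Question \ref{Q:Shkarin} has a negative answer?
\end{question}

Following \cite{BGMM}, an operator $S$ is \emph{hereditarily frequently hypercyclic} if, for any sequence of sets $A_i$ of positive lower density and any sequence of non-empty open sets $V_i$, some vector $y$ satisfies $\di(\mathcal N_S(y,V_i)\cap A_i)>0$ for all $i$. It is observed there that $S\oplus T$ is then frequently hypercyclic whenever $T$ is. Corollary \ref{C:sets} gives a partial converse. Suppose that $S\oplus T$ is frequently hypercyclic for every frequently hypercyclic operator $T$ on $\ell_2$. Taking $T$ as in (iii), we find, for each frequently thick set $A$, a vector $y$ such that $\di(\mathcal N_S(y,V)\cap A)>0$ for all non-empty open sets $V$.

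\begin{question}
If $S\oplus T$ is frequently hypercyclic for every frequently hypercyclic operator $T$, must $S$ be hereditarily frequently hypercyclic?
\end{question}

\end{document}
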